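\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\title{Landau--Siegel zeros of triple product $L$-functions in rank at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

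\begin{document}

\begin{abstract}
We prove a standard zero-free region, with no Landau--Siegel zero, for the triple product $L$-function of three cuspidal representations of rank at most $3$ over a number field. When all three ranks equal $3$, we assume a duality condition that provides the meromorphic continuation. The only triples left out are three families divisible by a twisted symmetric cube $L$-function. The theorem contains the main theorem of Thorner and Zhao, and it applies to $\GL_2\times\GL_3\times\GL_3$ with no self-duality hypothesis.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For a number field $F$, denote by $\fF_n$ the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. For $\pi\in\fF_n$, we write $\tilde\pi$, $\omega_\pi$, and $\fC_\pi$ for its contragredient, central character, and analytic conductor, normalized as in \cite{TZ}. We write $\pi\sim\pi'$ if $\pi'=\pi\otimes\chi$ for some $\chi\in\fF_1$. We call $\pi$ \emph{essentially self-dual} if $\pi\sim\tilde\pi$. A \emph{self-twist} of $\pi$ is a nontrivial $\chi$ with $\pi\otimes\chi=\pi$.

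An $L$-function built from $\pi_1,\dots,\pi_k$ has \emph{no exceptional zero} if it does not vanish at any real
\[
s\geq 1-c/\log(\fC_{\pi_1}\cdots\fC_{\pi_k}),
\]
where $c>0$ is absolute and effectively computable. Hoffstein and Ramakrishnan \cite{HR} showed how functoriality leads to statements of this kind. The unconditional results closest to ours are the following, in the form given in \cite{TZ}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \cite{Banks,HR} If $\pi\in\fF_2\cup\fF_3$, or if $\pi\in\fF_1$ is not real, then $L(s,\pi)$ has no exceptional zero.
\item \cite{Luo,RW} If $\tau\in\fF_2$ is non-dihedral and $\pi\in\fF_2\cup\fF_3$ is not a twist of $\tau$ or $\Sym^2(\tau)$, then $L(s,\tau\times\pi)$ has no exceptional zero.
\item \cite[Theorem 1.3]{TZ} Let $\tau,\tau',\tau''\in\fF_2$ be non-dihedral, no two being twists of each other. Let $\pi\in\fF_3$ be a twist of neither $\Sym^2(\tau)$ nor $\Sym^2(\tau')$. There is no exceptional zero for any twist of
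\begin{gather*}
\Sym^2(\tau)\times\pi,\qquad \Sym^3(\tau)\times\Sym^2(\tau'),\qquad \Sym^4(\tau)\times\tau',\\
\tau\times\tau'\times\tau'',\qquad \tau\times\tau'\times\pi,\qquad \tau\times\Sym^2(\tau')\times\Sym^2(\tau'').
\end{gather*}
The same holds for $\Sym^3(\tau)\times\tau'$ and $\Sym^4(\tau)\times\Sym^2(\tau')$, provided that certain coincidences between symmetric powers of $\tau$ and $\tau'$ do not occur.
\item \cite[Theorem 1.7]{TZ} If a cuspidal $\Pi$ has a self-twist that a cuspidal $\Pi'$ does not have, and the ranks are bounded, then $L(s,\Pi\times\Pi')$ has no exceptional zero.
\end{enumerate}
\end{proposition}

Part (3) is the main theorem of Thorner and Zhao. In each of its $L$-functions, at most one factor fails to be essentially self-dual. For Rankin--Selberg $L$-functions with no self-duality, the widest general zero-free region is due to Thorner \cite{Thorner}. It has width $c\,\fC^{-\eps}$, it is ineffective, and one of the two factors must be fixed.

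Every $L$-function in Proposition~\ref{prop:known}(1--3) divides a triple product $L(s,\pi_1\times\pi_2\times\pi_3)$ with $\pi_j\in\fF_{n_j}$ and $n_1\leq n_2\leq n_3\leq3$. We treat these triple products together. Call the triple \emph{degenerate} if there is a $\tau\in\fF_2$, not of solvable polyhedral type, such that
\[
\pi_j\sim\Sym^{n_j-1}(\tau)\quad(j=1,2,3)\qquad\text{and}\qquad (n_1,n_2,n_3)\in\{(1,2,3),(2,2,2),(2,3,3)\}.
\]

\begin{theorem}\label{thm:main}
Let $\pi_j\in\fF_{n_j}$, where $1\leq n_1\leq n_2\leq n_3\leq 3$. If $n_1=3$, assume that
\begin{equation}\label{eqn:cont}
\text{some $\pi_j$ is essentially self-dual, or $\pi_i\sim\tilde\pi_j$ for some $i\neq j$.}
\end{equation}
If the triple is not degenerate, then $L(s,\pi_1\times\pi_2\times\pi_3)$ has no exceptional zero.
\end{theorem}

The principal new cases are the first three parts of the next statement.

\begin{corollary}\label{cor:main}
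Let $\tau\in\fF_2$ and $\pi,\pi'\in\fF_3$. The following have no exceptional zero:
\begin{enumerate}
\item $L(s,\tau\times\pi\times\pi')$, unless $\pi\sim\pi'\sim\Sym^2(\tau)$;
\item $L(s,\Sym^2(\tau)\times\pi\times\pi')$,  if $\tau$ is non-dihedral;
\item $L(s,\pi\times\tilde\pi\times\pi')$;
\item $L(s,\Sym^m(\tau)\times\rho)$ for $m\leq4$, if $\tau$ is non-dihedral and $\rho\in\fF_2\cup\fF_3$ is not a twist of $\tau$ or $\Sym^2(\tau)$.
\end{enumerate}
\end{corollary}

For part (4) with $m=3$ or $4$, apply the theorem to twists of $\tau\times\Sym^2(\tau)\times\rho$ or $\Sym^2(\tau)\times\Sym^2(\tau)\times\rho$. Thus Theorem~\ref{thm:main} contains Proposition~\ref{prop:known}(3) and removes its extra hypotheses.

\begin{remark}
\begin{enumerate}
\item Condition \eqref{eqn:cont} supplies the meromorphic continuation (Section~\ref{subsec:triple}). For three unrelated generic forms on $\GL_3$, we know of no continuation.
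\item We do not settle the degenerate triples. Each of their $L$-functions is the product of $L(s,\Sym^3(\tau)\otimes\chi)$ and an entire function, so settling any of the three families would eliminate the exceptional zero of the symmetric cube. Remark~\ref{rem:limit} shows what stops our method there.
\item We use two inputs that are not in \cite{TZ}, both available as preprints. One is the adjoint lift from $\GL_3$ (Theorem~\ref{thm:Gan}). The other is the zero-free half-plane for Hecke $L$-functions (Theorem~\ref{thm:Hecke}), which we use only to exclude exceptional zeros of real characters.
\end{enumerate}
\end{remark}

\subsection*{An application}
The hypotheses of Theorem~\ref{thm:main} are unchanged when $\pi_3$ is twisted by $|\cdot|^{it}$. Under these hypotheses we therefore have the standard zero-free region
\[
L(\sigma+it,\pi_1\times\pi_2\times\pi_3)\neq0,\qquad \sigma\geq1-\frac{c}{\log\big(\fC_{\pi_1}\fC_{\pi_2}\fC_{\pi_3}(|t|+3)^{[F:\mathbb{Q}]}\big)}.
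\]

\subsection*{Organization}
Sections~\ref{sec:analytic} and~\ref{sec:lifts} collect facts about $L$-functions and functorial lifts, and bound the conductor of the adjoint lift. Section~\ref{sec:strategy} sets up the method. Sections~\ref{sec:GL2} and~\ref{sec:GL3} apply it to forms that do and do not come from $\GL_2$. Section~\ref{sec:proof} finishes the proof. All implied constants are absolute and effective.

\section{Analytic properties of $L$-functions}\label{sec:analytic}

\subsection{Rankin--Selberg $L$-functions}\label{subsec:RS}
Let $\Pi,\Pi'$ be unitary cuspidal of ranks at most $8$. We use the following standard facts; see \cite[Sections 1 and 2]{TZ} for references. The completed function $\Lambda(s,\Pi\times\Pi')$ has order $1$ and satisfies the usual functional equation. The function $L(s,\Pi\times\Pi')$ has no zero with $\re s\geq1$. It has at most one pole, which is simple, and which lies at $1+it$ exactly when $\Pi'\otimes|\cdot|^{it}=\tilde\Pi$. Its local factors have no zeros, and no poles with $\re s>63/65$. The local factors of $L(s,\Pi)$ have no poles with $\re s\geq 1/2$.

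We have $\log\fC_{\Pi\times\Pi'}\ll\log(\fC_\Pi\fC_{\Pi'})$. This is proved place by place, so it applies to any tensor product of local parameters of bounded dimension. Also, $[F:\mathbb{Q}]$, $\log D_F$, and $\log\fC_{\omega_\Pi}$ are $O(\log\fC_\Pi)$, where $D_F$ is the absolute discriminant. If $\Pi'=\Pi\otimes\chi$, then $\chi_v$ occurs in the parameter of $\Pi'_v\times\tilde\Pi_v$ for each place $v$. Hence $\chi$ is unramified wherever $\Pi$ and $\Pi'$ both are, and
\begin{equation}\label{eqn:twistcond}
\log\fC_\chi\ll\log(\fC_\Pi\fC_{\Pi'}).
\end{equation}

Let $S$ be a finite set of places containing the archimedean ones, and let $q_v$ be the size of the residue field at $v$. The \emph{trace function} of a partial Euler product $L^S(s)$ is the function $f$ defined by
\[
\log L^S(s)=\sum_{v\notin S}\sum_{\ell\geq1}\frac{f(v,\ell)}{\ell q_v^{\ell s}}.
\]
For a representation unramified outside $S$, the value $f(v,\ell)$ is the trace of the $\ell$-th power of its Satake parameter. Rankin--Selberg convolution multiplies trace functions, and the contragredient conjugates them. We identify a character with its trace function.

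\subsection{Symmetric and exterior squares}

\begin{theorem}[\cite{Belt,GL,Shahidi,Takeda}]\label{thm:squares}
Let $\Pi\in\fF_n$ and $\chi\in\fF_1$ be unramified outside $S$, and let $S$ contain the places dividing $2D_F$. The two factors in
\[
L^S(s,\Pi\times(\Pi\otimes\chi))=L^S(s,\Pi,\Sym^2\otimes\chi)\,L^S(s,\Pi,\wedge^2\otimes\chi)
\]
are meromorphic of finite order and do not vanish on $\re s=1$. Each has at most two poles, which are simple and lie on $\re s\in\{0,1\}$. The second factor is entire if $n$ is odd.
\end{theorem}

\subsection{Hecke $L$-functions}
The following is due to Liu, who builds on work of OpenAI and of Cureton and Thorner.

\begin{theorem}[{\cite[Main theorem]{Liu}}]\label{thm:Hecke}
Over any number field, the $L$-function of a Hecke character of finite order has no zero with $\re s>7/8$.
\end{theorem}

Together with Proposition~\ref{prop:known}(1), this shows that no standard $L$-function of rank at most $3$ has an exceptional zero.

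\section{Symmetric power and adjoint lifts}\label{sec:lifts}

\subsection{Lifts from $\GL_2$}
For $\tau\in\fF_2$, we follow \cite{TZ} in writing $A^1(\tau)=\tau$ and
\[
A^2(\tau)=\Sym^2(\tau)\otimes\bar\omega_\tau,\qquad A^3(\tau)=\Sym^3(\tau)\otimes\bar\omega_\tau,\qquad A^4(\tau)=\Sym^4(\tau)\otimes\bar\omega_\tau^2.
\]
The facts below are from \cite{GJ,Kim,KS,KS2,Ram,Ram2,RW2}; they are summarized in \cite[Section 3]{TZ}.

These lifts are automorphic, and $\log\fC_{A^m(\tau)}\ll\log\fC_\tau$. We say that $\tau$ is \emph{not of solvable polyhedral type} if none of $\tau,A^2(\tau),A^3(\tau)$ has a self-twist. This holds if and only if $A^4(\tau)$ is cuspidal, and then $A^2(\tau)$ and $A^3(\tau)$ are cuspidal too. Every essentially self-dual $\pi\in\fF_3$ is a twist of some $A^2(\tau)$, and $\tau$ is unique up to twist. If $\rho\in\fF_2\cup\fF_3$, then $\tau\boxtimes\rho$ is automorphic, with the expected parameter at every place. It is cuspidal if $\tau$ is non-dihedral and $\rho$ has no self-twist and is not a twist of $\tau$ or $A^2(\tau)$.

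We write $x,u,x_3,w$ for the trace functions of $A^1(\tau),\dots,A^4(\tau)$. Then $u$ and $w$ are real, and
\begin{equation}\label{eqn:CG}
\bar x=\bar\omega_\tau x,\quad |x|^2=1+u,\quad xu=x_3+x,\quad u^2=1+u+w,\quad \bar x x_3=u+w.
\end{equation}
The trace functions of $\wedge^2A^4(\tau)$ and $\Sym^2A^4(\tau)$ are $uw-w$ and $w^2-uw+w$.

\subsection{The adjoint lift from $\GL_3$}

\begin{theorem}\label{thm:Gan}
Let $\pi\in\fF_3$.
\begin{enumerate}
\item There is an isobaric sum $\Ad(\pi)$ of unitary cuspidal representations, of total rank $8$, whose Satake parameters are the adjoints of those of $\pi$ at almost all places. It is self-dual of orthogonal type.
\item If $\Ad(\pi)$ is not cuspidal, then one of the following holds:
\begin{enumerate}
\item $\pi\sim A^2(\tau)$ and $\Ad(\pi)=A^2(\tau)\boxplus A^4(\tau)$, with $A^4(\tau)$ cuspidal;
\item $\pi$ or a quadratic base change of $\pi$ is induced from a character of a cubic extension.
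\end{enumerate}
\item If $\pi$ has a discrete series component, then its Satake parameters at each unramified $v$ have modulus less than $q_v^{1/4}$.
\end{enumerate}
\end{theorem}

Gan \cite[Theorems 1.2, 1.3, 1.5]{Gan} proved this, assuming a discrete series component for the existence of the lift. That assumption is removed in \cite{Triality}. The weighted fundamental lemma on which these works rest is proved in \cite{HD}.

In case (2b), either $\pi$ or a cuspidal summand of $\Ad(\pi)$ has a self-twist. Indeed, if $\pi$ has none, then Gan's list of isobaric types shows that some summand of $\Ad(\pi)$ splits under a quadratic base change.

Let $a$ be the trace function of $\pi$, and put $T=a^3\bar\omega_\pi$. The trace functions of $\Ad(\pi)$, $\wedge^2\Ad(\pi)$, and $\Sym^2\Ad(\pi)$ are, respectively,
\begin{equation}\label{eqn:adtraces}
\alpha=|a|^2-1,\qquad 2\re T-3|a|^2+1,\qquad |a|^4+|a|^2-2\re T=|a^2-\omega_\pi\bar a|^2.
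\end{equation}
The second formula holds because $\wedge^2\Ad$ is the sum of $\Ad$, $\Sym^3\otimes\det^{-1}$, and the dual of the latter. The third follows by subtracting the second from $\alpha^2$.

A lift at almost all places is not enough for uniformity in $\fC_\pi$, so we prove the following supplement. Without it, our arguments would give Theorem~\ref{thm:main} with a constant depending on the members of rank $3$.

\begin{proposition}\label{prop:cond}
The lift $\Pi=\Ad(\pi)$ has the expected Satake parameters at every finite place where $\pi$ is unramified, and $\log\fC_\Pi\ll\log\fC_\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: functional equations.} For $\chi\in\fF_1$, the quotient
\[
R(s)=\frac{\Lambda(s,\pi\times(\tilde\pi\otimes\chi))}{\Lambda(s,\chi)\Lambda(s,\Pi\otimes\chi)}
\]
(with no factors inserted to remove poles) is an exponential times finitely many local quotients $R_v(s)$. Its divisor is invariant under $s\mapsto1-\bar s$. The divisor of $\prod_{v\mid p}R_v$ has period $2\pi i/\log p$, while that of $R_\infty=\prod_{v\mid\infty}R_v$ lies in a horizontal strip. The periods are incommensurable, so each of these divisors is invariant separately. Choose $\chi$ trivial at a finite place $v$ and highly ramified at the other places above the same prime. This shows that for $\chi=1$, which we now assume, each finite $R_v$ has an invariant divisor.

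The zeros of $R_v$ and $R_\infty$ lie in $\re s<1/2$, so there are none. Their poles lie in $\re s<1$, hence in $0<\re s<1$. If $\pi_v$ is unramified, its Satake parameters have moduli $q_v^{r},1,q_v^{-r}$ with $0\leq r<1/2$. If $r<1/4$, then all poles of $R_v$ lie in $\re s<1/2$. So $R_v=1$, which is the first assertion at $v$. Conversely, if $\Pi_v$ is unramified, then $R_v=1$ by comparing degrees, and so $r<1/4$.

\emph{Step 2: we always have $r<1/4$.} In case (2a) of Theorem~\ref{thm:Gan} we have $r\leq7/32$ by \cite{BB}, and in case (2b) we have $r=0$. So let $\Pi$ be cuspidal, and suppose that $\Pi_v$ is ramified while $\pi_v$ is not. We return to the trace formula used in \cite[Section 7]{Gan}, and rule out cancellation by positivity, in the spirit of \cite[Section 3.5]{Arthur}.

Let $\tilde G$ be the twisted $K$-space defined by triality on $\mathrm{PGSO}_8$. Its elliptic endoscopic groups are $G_2$, $\SL_3$, and $\SO_4$. Fix a large finite set $V$ of places containing $v$. The infinitesimal character of $\pi$ and its Satake parameters outside $V$, mapped to $\mathrm{Spin}_8(\mathbb{C})$, cut out a part of the stable twisted trace formula \cite[X.8.1]{MW}:
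\[
I(\phi)=\sum_{H}\iota_H\, S^H(\phi^H),\qquad \iota_H>0.
\]
Here $\phi$ is a test function on $\tilde G(F_V)$. We take $\phi_v$ to be the spherical unit, so that each $\phi_v^H$ is also the spherical unit \cite{LMW}.

A representation contributing to $I(\phi)$ gives an automorphic representation of a pure inner form of $\SO_8$ that is spherical at $v$ and transfers to $\Pi$. It is discrete because $\Pi$ is cuspidal. Its component at $v$ then lies in the packet attached to $\Pi_v$, by \cite[Theorem 1.5.2]{Arthur} and \cite{CZ}. Since $\Pi_v$ is ramified, that packet has no spherical member. Hence $I(\phi)=0$.

A contribution from $\SO_4$, or from a proper Levi subgroup or proper endoscopic group of $G_2$ or $\SL_3$, would exhibit $\Pi$ as a nontrivial isobaric sum. So $S^{\SO_4}=0$, and $S^{G_2}$ and $S^{\SL_3}$ are traces on subspaces of the discrete spectra. Being stable, $S^{\SL_3}$ is a positive combination of the restricted characters of cuspidal representations $\pi^*$ of $\GL_3$ with $\Ad(\pi^*)=\Pi$, and $\pi$ is one of them. Only those $\pi^*$ that are unramified at $v$ up to twist matter for our $\phi$. They have $r\geq1/4$ by Step 1, so they have no discrete series component by Theorem~\ref{thm:Gan}(3). Their characters on $\SL_3(F_V)$ are therefore induced from the Levi subgroup $M\cong\GL_2$.

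The group $M$ is also a Levi subgroup of $G_2$, and the two copies give the same endoscopic datum for a twisted Levi subspace of $\tilde G$ \cite[Section 3.3]{Gan}. Transfer commutes with constant terms \cite[I.4.11]{MW}, so $\phi^{\SL_3}$ and $\phi^{G_2}$ have the same constant term along $M$. No scalar intervenes, because the global transfer factors equal $1$ on rational points. Inducing from $M$ to $G_2$ instead of to $\SL_3$, we obtain
\[
0=I(\phi)=\Theta(\phi^{G_2}).
\]
Here $\Theta$ is stable, and it is a positive combination of irreducible characters of $G_2(F_V)$, with finitely many at each level. At least one of them is spherical at $v$.

Finally, transfer to $G_2$ is surjective on stable orbital integrals at every place. Indeed, the twisted Levi subspaces of $\tilde G$ correspond bijectively to the Levi subgroups of $G_2$, with the same Weyl groups, so \cite[I.4.11]{MW} gives surjectivity on each graded piece of the filtration by Levi subspaces. The vanishing of $\Theta(\phi^{G_2})$ now contradicts the linear independence of characters.

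\emph{Step 3: conductors.} The numerator and denominator of $R_\infty$ are each a product of $9[F:\mathbb{Q}]$ factors $\Gamma_{\mathbb{R}}(s+\mu)$ with $\re\mu>-1$, and they have the same poles in $\re s\leq0$. So their parameters can be paired with differences in $\{0,\pm2\}$. This bounds the archimedean conductor of $\Pi$ and shows that $R_\infty$ is rational. At a place where $\pi$ ramifies, $1/R_v$ is a polynomial in $q_v^{-s}$ of some degree $k_v\leq9$. Letting $s\to+\infty$ in $|R(s)|=|R(1-s)|$, we find that the arithmetic conductors satisfy $N_\Pi=N_{\pi\times\tilde\pi}\prod_v q_v^{k_v}\leq N_\pi^{15}$.
\end{proof}

\subsection{Triple products}\label{subsec:triple}
After reordering, the function $L(s,\pi_1\times\pi_2\times\pi_3)$ in Theorem~\ref{thm:main} equals
\begin{align}
&L(s,(\pi_1\boxtimes\pi_2)\times\pi_3)&&\text{if $n_1\leq2$,}\label{eqn:t1}\\
&L(s,\pi_3\otimes\chi)\,L(s,\Ad(\pi_1)\times(\pi_3\otimes\chi))&&\text{if $\pi_2=\tilde\pi_1\otimes\chi$,}\label{eqn:t2}\\
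&\frac{L(s,(\tau\boxtimes\pi_2)\times(\tilde\tau\boxtimes(\pi_3\otimes\chi)))}{L(s,\pi_2\times(\pi_3\otimes\chi))}&&\text{if $\pi_1=A^2(\tau)\otimes\chi$.}\label{eqn:t3}
\end{align}
Here we ignore ramified Euler factors, which do not affect the zeros of these expressions in $\re s>63/65$. None of them vanishes for $\re s\geq1$; if the denominator of \eqref{eqn:t3} has a pole, use \eqref{eqn:t2} instead. The local parameters of the numerator in \eqref{eqn:t3} involve $\tau$ only through $A^2(\tau)$. Its conductor is therefore controlled by those of the $\pi_j$, and we need no bound for $\fC_\tau$.

\section{Proof strategy for Theorem~\ref{thm:main}}\label{sec:strategy}

\subsection{Earlier work}
The proofs of Proposition~\ref{prop:known} follow Goldfeld, Hoffstein, and Lieman \cite{HL}. They construct one product of $L$-functions with nonnegative coefficients, in which the supposed zero occurs to higher order than the pole at $s=1$. Symmetric square $L$-functions serve this purpose in \cite{Banks,HL,RW}.

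We start from a consequence of the same positivity: an exceptional zero of $L(s,\Pi\times\Pi')$ makes the coefficients of $\Pi\boxplus\tilde\Pi'$ small in mean square. This is classical for Dirichlet characters, and Thorner \cite{Thorner} uses it in general. We treat it as an algebraic relation between Hecke eigenvalues, and we test the consequences of this relation against the zeros and poles of many $L$-functions at once.

The main new step is Proposition~\ref{prop:cubic}. In its simplest form, it says that the cubic invariant $T$ in \eqref{eqn:adtraces} has positive mean but changes sign when $a$ does. For a triple product, the sign changes only on part of the primes, and we must also bound the density of that part.

\subsection{Reduction to primitive triples}
We call $\pi_1,\pi_2,\pi_3$ the \emph{members} of the triple, and put $Q=\fC_{\pi_1}\fC_{\pi_2}\fC_{\pi_3}$. Its \emph{satellites} are the members, the cuspidal summands of $A^m(\pi_j)$ for $n_j=2$ and $m\leq4$, and the cuspidal summands of $\Ad(\pi_j)$ for $n_j=3$. The triple is \emph{primitive} if no satellite has a self-twist.

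\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:main} for primitive triples over all number fields.
\end{lemma}

\begin{proof}
We use induction on $n_1+n_2+n_3$ and, for fixed ranks, downward induction on the number of satellites counted with multiplicity. Both quantities are bounded. Suppose that $\beta<1$ is a zero with $(1-\beta)\log Q$ small, and that a satellite has a self-twist $\eta$. We may take $\eta$ of prime order, which is at most $7$. Let $K/F$ be the associated cyclic extension. By \eqref{eqn:twistcond}, base change to $K$ \cite{AC} multiplies $\log Q$ by $O(1)$. The triple product over $K$ equals $\prod_iL(s,\pi_1\times\pi_2\times(\pi_3\otimes\eta^i))$. Each factor is holomorphic at $\beta$; for \eqref{eqn:t3}, this uses the case $(1,3,3)$ of the induction hypothesis. So $\beta$ is still a zero over $K$.

We need one remark on descent. Let $\tau$ be a member of rank $2$ such that $\tau_K$ is not of solvable polyhedral type; then neither is $\tau$. Suppose that $\pi_{j,K}=A^m(\tau_K)\otimes\xi$ with $m\in\{1,2\}$. Since $A^m(\tau_K)$ has no self-twist, $\xi$ is Galois invariant. So $\xi$ descends to $F$, and $\pi_j\sim A^m(\tau)$.

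If all the members stay cuspidal over $K$, then by this remark the new triple is not degenerate. It has more satellites, so the induction hypothesis applies. Otherwise, some $\pi_j$ has the self-twist $\eta$ and splits into characters over $K$. Then $\beta$ is a zero for a triple of smaller total rank with a member of rank $1$, and we are done unless that triple is degenerate. In that case, by the remark, the two members other than $\pi_j$ are $\tau$ and $A^2(\tau)\otimes\chi$, with $\tau$ not of solvable polyhedral type. The original $L$-function is then $L(s,\pi_j\times(\tau\otimes\chi))L(s,\pi_j\times(A^3(\tau)\otimes\chi))$, and Proposition~\ref{prop:known}(4) applies to both factors.
\end{proof}

From now on the triple is primitive. By Section~\ref{sec:lifts}, each member of rank at least $2$ is of one of two kinds.
\begin{itemize}
\item It is \emph{attached to $\tau$}: it is a twist of $\tau$ or $A^2(\tau)$, where $\tau\in\fF_2$ and $A^4(\tau)$ is cuspidal with no self-twist.
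\item It is \emph{general}: it has rank $3$, and its adjoint lift is cuspidal with no self-twist. It is then not essentially self-dual.
\end{itemize}
We use $A^1(\tau)$ and $A^3(\tau)$ only when $\tau$ is a member.

\subsection{Our approach}
Let $S$ consist of the archimedean places, the places dividing $2D_F$, and those at which a member ramifies. Then $\sum_{v\in S,\,v\nmid\infty}\log q_v\ll\log Q$. Every character $\chi$ below is unramified outside $S$ and has $\log\fC_\chi\ll\log Q$, and we freely twist members by such characters.

Let $\mathcal{L}$ be the set of partial $L$-functions that occur in the rest of the proof. There are $O(1)$ of them. Each is a function $L^S(s,\Pi\times\Pi')$, or one of the two factors of such a function in Theorem~\ref{thm:squares}. In all cases the conductors of $\Pi\times\Pi'$, $\Pi\times\tilde\Pi$, and $\Pi'\times\tilde\Pi'$ are $Q^{O(1)}$. For $\delta>0$, define the positive functional
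\[
\E f=\delta^2\sum_{v\notin S}\sum_{\ell\geq1}\frac{\ell(\log q_v)^2}{q_v^{\ell(1+\delta)}}\,f(v,\ell).
\]
It converges absolutely on the trace functions of $\mathcal{L}$. For the symmetric and exterior squares that we use, this is because their trace functions are $O(1+w^2)$ or $O(1+\alpha^2)$.

\begin{lemma}\label{lem:mean}
Let $0<\eps<1/100$. There is a $\delta$ with $\eps^{O(1)}\leq\delta\log Q\leq\eps$ such that no $L\in\mathcal{L}$ has a zero or pole with $\eps\delta<|s-1|\leq\delta/\eps$. If $L\in\mathcal{L}$ has trace function $f$, and has $p$ poles and $z$ zeros in the disc $\cD=\{|s-1|\leq\eps\delta\}$, then
\[
\E f=p-z+O(\eps).
\]
\end{lemma}

\begin{proof}
Let $0<r\leq1$. For a Rankin--Selberg $L$-function, the Hadamard factorization gives
\[
\sum_\rho\re\frac1{1+r-\rho}\leq\re\frac{L'}{L}(1+r)+\frac1r+O(\log Q),
\]
where $\rho$ runs over the nontrivial zeros. When $\Pi'=\tilde\Pi$, the series $-L'/L$ has nonnegative coefficients, so this shows that $|L'/L(1+r)|\ll r^{-1}+\log Q$. Cauchy--Schwarz extends that bound to every pair. Hence there are $O(1+r\log Q)$ zeros with $|\rho-1|\leq r$. Summing dyadically, and using $r=1$ for the distant zeros, we get
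\begin{equation}\label{eqn:tail}
\sum_{|\rho-1|>r}|\rho-1|^{-2}\ll r^{-2}+r^{-1}\log Q.
\end{equation}
The zeros of $L^S$ that come from the omitted local factors have real part at most $63/65$, and they add $O(\log Q)$ to this sum. By Theorem~\ref{thm:squares}, the same bounds hold for symmetric and exterior squares.

So the disc $|s-1|\leq1/\log Q$ contains $O(1)$ zeros and poles in total. The annuli for $\delta=\eps^{2k+1}/\log Q$, $k\geq0$, are disjoint, and one of them with $k\ll1$ is empty. Since $L$ has finite order,
\[
(\log L)''(s)=\sum_{\text{poles }\rho}\frac1{(s-\rho)^2}-\sum_{\text{zeros }\rho}\frac1{(s-\rho)^2}
\]
up to a polynomial, and letting $s\to+\infty$ shows that the polynomial is zero. Now $\E f=\delta^2(\log L)''(1+\delta)$. Each point of $\cD$ contributes $\pm1+O(\eps)$. The others contribute $O(\eps)$ in total, by \eqref{eqn:tail} with $r=\delta/\eps$.
\end{proof}

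It suffices to show that for some absolute, computable $\eps$, the triple product has no zero in $\cD$. \emph{From now on, equalities and inequalities between means are understood up to an error that tends to zero effectively with $\eps$.} Standard $L$-functions of rank at most $3$ have no zero in $\cD$, so
\begin{equation}\label{eqn:base}
\E1=1,\qquad \E\chi\in\{0,1\},\qquad \E[x\chi]=\E[u\chi]=\E[a\chi]=0.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $\Pi,\Pi'$ be cuspidal and unramified outside $S$, with trace functions $f,f'$.
\begin{enumerate}
\item We have $\E|f|^2\leq1$. If $\Pi$ has no self-twist, then $\E[|f|^2\chi]\leq\E\chi$. If $\Pi$ is also self-dual and $g$ is the trace function of $\Sym^2\Pi$, then $\E[g\chi]\leq\E\chi$.
\item If $\Pi'\not\sim\tilde\Pi$, then $\E[ff']\leq0$. If moreover $L(s,\Pi\times\Pi')$ has a zero in $\cD$, then $\E[ff']=-1$ and $\E|f+\bar{f'}|^2=0$.
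\item If $\Pi$ is essentially self-dual and $\Pi'$ is not, then $L(s,\Pi\times\Pi')$ has no zero in $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Pi$ has no self-twist, then $L(s,\Pi\times(\tilde\Pi\otimes\chi))$ and $L(s,\chi)$ have the same poles. So (1) follows from Lemma~\ref{lem:mean} and Theorem~\ref{thm:squares}. In (2) there is no pole, and $0\leq\E|f+\bar{f'}|^2\leq2-2z$. If $z=1$, this also forces $\E|f'|^2=1$. In (3), write $\bar f=\psi f$. A zero would give $\E[f'^2\bar\psi]=\E|f'|^2=1$ by (2). Then $L(s,\Pi'\times(\Pi'\otimes\bar\psi))$ would have a pole, contrary to hypothesis.
\end{proof}

We call $x$, $u$, $a$, and the characters the \emph{basic functions}. We give them, and their conjugates, the weights $1$, $2$, $2$, and $0$, respectively. Since $\E w^2$ and $\E\alpha^2$ are at most $1$, a fixed polynomial $P$ of weight at most $8$ satisfies $\E|P|\ll1$. We say that a statement holds \emph{almost everywhere} (a.e.) if it follows pointwise, by algebra, from the vanishing of finitely many fixed polynomials $h_i$ with $\E|h_i|=0$.

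\begin{lemma}\label{lem:ae}
Let $R$ be a fixed real continuous semialgebraic function of the basic functions, defined over $\mathbb{Q}$. Suppose that $R\geq0$ a.e., and that $R\geq-|P|$ everywhere for a polynomial $P$ of weight at most $7$. Then $\E R\geq0$. In particular, two polynomials of weight at most $7$ that agree a.e.\ have the same mean.
\end{lemma}

\begin{proof}
Let $B\geq1$. By compactness, there is a $\theta>0$ such that $R\geq-1/B$ wherever the basic functions are bounded by $B$ and all $|h_i|\leq\theta$. Such a $\theta$ is computable, by Tarski's decision procedure for the reals. When $\eps$ is small in terms of $B$, the remaining set has measure $O(1/B)$. By H\"older's inequality, $|P|$ has integral $O(B^{-1/8})$ over it. Now let $B$ grow.
\end{proof}

\section{Members attached to $\GL_2$}\label{sec:GL2}

In this section some member is attached to $\tau$, and $x,u,x_3,w$ are as in \eqref{eqn:CG}. The first assertion of the next lemma corresponds to \cite[Theorem 1.5]{TZ}.

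\begin{lemma}\label{lem:one}
Neither $L(s,A^4(\tau)\otimes\chi)$ nor $L(s,A^2(\tau)\times(A^4(\tau)\otimes\chi))$ has a zero in $\cD$. Hence
\[
\E[w\chi]=\E[uw\chi]=0,\qquad \E[u^2\chi]=\E[u^3\chi]=\E\chi.
\]
\end{lemma}

\begin{proof}
A zero of the first function gives $w\chi=-1$ a.e., so $\E[(uw-w)\chi]=\E[1-u]=1$. But the twisted exterior square $L$-function of $A^4(\tau)$ is entire, so this mean is at most $0$. Thus $\E[w\chi]=0$ and $\E[u^2\chi]=\E\chi$.

A zero of the second function gives $\E[uw\chi]=-1$ and $\E|w+\bar\chi u|^2=0$. By Cauchy--Schwarz, $\E[w^2\chi]=\E[u^2\chi]=\E\chi$. So $\E[(w^2-uw+w)\chi]=\E\chi+1$, which contradicts Lemma~\ref{lem:rigid}(1) for $\Sym^2A^4(\tau)$. Finally, $u^3=u+u^2+uw$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $f$ be $x$ or $u$. Let $f'$ be the trace function of a member of rank at least $2$ that is not attached to $\tau$. Then $|f|=|f'|$ does not hold a.e.
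\end{lemma}

\begin{proof}
We have $\E[u|f|^2]=1$ by Lemma~\ref{lem:one}. On the other hand, $|f'|^2$ is $1+u'$, $1+u'+w'$, or $1+\alpha$, where $u'$ and $w'$ belong to some $\tau'\not\sim\tau$. So $\E[u|f'|^2]\leq0$ by Lemma~\ref{lem:rigid}(2). Both polynomials have weight at most $6$, so Lemma~\ref{lem:ae} applies.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\rho$ be a member of rank at least $2$ that is not attached to $\tau$, and let $1\leq m\leq4$. If $m$ is odd, assume that $\tau$ is a member. Then $L(s,A^m(\tau)\times(\rho\otimes\chi))$ has no zero in $\cD$.
\end{proposition}

\begin{proof}
For $m\leq2$, use Lemmas~\ref{lem:rigid}(2) and~\ref{lem:indep}. If $\rho$ is general, use Lemma~\ref{lem:rigid}(3). So let $m\in\{3,4\}$, let $\rho$ be attached to $\tau'\not\sim\tau$, and suppose that there is a zero. The functions that we use are close to those behind the auxiliary series of \cite{TZ}.

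We absorb the twist into a member of rank $2$ if there is one. The trace function $f'$ of $\rho\otimes\chi$ is then $x'$ or $u'$ when $m=3$, and it is $x'$ or $\chi u'$ when $m=4$. In the last case we may assume that $A^4(\tau)\not\sim A^4(\tau')$, since otherwise Lemma~\ref{lem:one} applies to $\tau'$.

Put $g=xf'$ if $m=3$, and $g=uf'$ if $m=4$. Then $ug$ equals $(x_3+x)f'$ or $(1+u+w)f'$. By \eqref{eqn:CG} and Lemma~\ref{lem:rigid}(2), we have $\E|g|^2\leq1$ and $\E[ug]\leq-1$. Hence $\E|u+g|^2=0$, and Cauchy--Schwarz gives
\begin{equation}\label{eqn:pair}
0=\E[(u+g)uu']=\E[u^2u']+\E[ugu'].
\end{equation}
The first term on the right is at most $0$. To expand the second, use $x'u'=x_3'+x'$ or $u'^2=1+u'+w'$. It becomes a sum of means of Rankin--Selberg trace functions, one of which is $-1$ by assumption. Only two terms can come from an $L$-function with a pole.

If $m=3$ and $f'=x'$, there is the term $\E[x_3x_3']$. Here $\E|x_3+\bar{x'}|^2=0$, so this term equals $-\E[\bar{x'}x_3']=-\E[u'+w']=0$.

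If $m=4$ and $f'=\chi u'$, there is the term $\E\chi$. Here $\E|w+\bar\chi u'|^2=0$, so this term is offset by $\E[u^2u']\leq\E[wu']=-\E[\bar\chi u'^2]=-\E\chi$.

In every case the right side of \eqref{eqn:pair} is at most $-1$, a contradiction.
\end{proof}

\section{General members}\label{sec:GL3}

In this section $\pi$ is a general member, and $a,\alpha,T$ are as in \eqref{eqn:adtraces}.

\begin{lemma}\label{lem:ad}
We have $\E[\alpha\chi]=0$. If a member is attached to $\tau$, then also $\E[u\alpha\chi]=0$. The corresponding $L$-functions have no zero in $\cD$.
\end{lemma}

\begin{proof}
A zero of $L(s,\Ad(\pi)\otimes\chi)$ gives $|a|^2=1-\bar\chi$ a.e. So, a.e., either $\chi=-1$, or $\chi=1$ and $a=0$. Therefore
\[
\E[(1+\chi)(2\re T-3|a|^2+1)]=\E[1+\chi]\geq1.
\]
But $\Ad(\pi)$ is orthogonal and has no self-twist, so none of its twisted exterior square $L$-functions has a pole on $\re s=1$. The left side is thus at most $0$, a contradiction.

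A zero of $L(s,A^2(\tau)\times(\Ad(\pi)\otimes\chi))$ gives $|a|^2=1-\bar\chi u$ a.e. So, a.e., either $u=0$, or $\chi=-1$, or $\chi=1$ and $u\leq1$. Therefore $(1+\re\chi)(1-u)(1+u)^2\geq0$ a.e. By Lemma~\ref{lem:one}, the mean of this function is
\[
\re\E[(1+\chi)(1+u-u^2-u^3)]=-1-\E\chi.
\]
This contradicts Lemma~\ref{lem:ae}.
\end{proof}

\begin{proposition}\label{prop:cubic}
Let $\pi'$ be a general member or the contragredient of one, with trace function $b$. Let $\xi$ be $1$, $u$, or $x$. Then the relations $b=-\xi a$ and $a=-\bar\xi b$ do not both hold a.e.
\end{proposition}

\begin{proof}
Suppose that they do, and put $r=|a|$. Then, a.e., we have $|b|=r$, and $|\xi|=1$ wherever $r\neq0$. By Lemma~\ref{lem:ad}, $\E r^2=1$.

\emph{Step 1: two more means, when $\xi=x$.} Here $ur=0$ a.e. We claim that
\begin{equation}\label{eqn:extra}
\E[x_3\chi]=\E[x\alpha\chi]=0.
\end{equation}
If $\E[x_3\chi]=-1$, then $\E|u+x\chi|^2=2+2\re\E[(x_3+x)\chi]=0$. So $u$ and $x$ have the same modulus a.e. Since $u=0$ and $|x|=1$ where $r\neq0$, we get $r=0$ a.e., which is false. If $\E[x\alpha\chi]=-1$, then $x\chi=1-r^2$ a.e. In particular $x\chi$ is real a.e., so
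\[
0=\E[ur^2x\chi]=\E[ux\chi]-\E[u|x|^2]\leq-1.
\]
This proves \eqref{eqn:extra}.

\emph{Step 2: a pointwise inequality.} Define characters $\nu$ and $\psi$ by
\[
\nu=\psi=\omega_\pi\bar\omega_{\pi'}\quad\text{if $\xi\in\{1,u\}$};\qquad \nu=\omega_\tau\omega_\pi\bar\omega_{\pi'},\quad \psi=\omega_\tau\nu^2\quad\text{if $\xi=x$}.
\]
Put $y=\nu\xi$ and $T'=b^3\bar\omega_{\pi'}$. Recall that $x^2=\omega_\tau|x|^2$. At a point where our two relations hold and $r\neq0$, we have
\[
|y|=1,\qquad T'=-yT,\qquad |1-y^2|\leq2|1-\psi|.
\]
Let $M\geq0$ be the sum of the trace functions of $\Sym^2\Ad(\pi)$ and $\Sym^2\Ad(\pi')$. At such a point, \eqref{eqn:adtraces} gives $M\geq2r^4+2r^2-2|1-y|r^3$. Since $2\leq|1-y|+|1+y|$, we have
\[
2|1-y|\leq2(1-\re y)+|1-y^2|.
\]
Using $2r^3\leq r^4+r^2$, and then $r^4\geq3r^2-\frac94$, we obtain
\[
M+2|1-\psi|r^3\geq(1+\re y)(r^4+r^2)\geq4(1+\re y)r^2-\tfrac94(1+\re y).
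\]
Define a function $P\geq0$ by
\[
P=\begin{cases}
1+\re y&\text{if $\xi=1$,}\\
\frac29(1+u-w)^2+|1-\psi|&\text{if $\xi=u$,}\\
\frac29|1+\nu x-\nu x_3|^2&\text{if $\xi=x$.}
\end{cases}
\]
We check that $P\geq1+\re y$ at our point. If $\xi=u=1$, then $w=-1$ and $P\geq2$. If $\xi=u=-1$, then $1+\re y=1-\re\psi\leq|1-\psi|$. If $\xi=x$, then $x_3=-x$ and $P=(10+8\re y)/9\geq1+\re y$. We conclude that
\begin{equation}\label{eqn:key}
M+2|1-\psi|r^3+\tfrac94P\geq4(1+\re y)r^2\qquad\text{a.e.},
\end{equation}
since this is trivial where $r=0$.

\emph{Step 3: averaging.} Let $N=500$. To concentrate on the places where $\psi$ is near $1$, we use the weight
\[
K=|1+\psi+\dots+\psi^{N-1}|^2=\sum_{|j|<N}(N-|j|)\psi^j.
\]
By \eqref{eqn:base}, $\E K\geq N$. Write $\E_Kf=\E[fK]/\E K$. The left side of \eqref{eqn:key} is nonnegative everywhere, and the right side has weight at most $6$. So Lemma~\ref{lem:ae} allows us to apply $\E_K$ to \eqref{eqn:key}.

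The coefficients of $K$ are nonnegative. Lemmas~\ref{lem:rigid}(1) and~\ref{lem:ad} therefore give
\[
\E_KM\leq2,\qquad \E_Kr^2=1,\qquad \E_Kr^4\leq2.
\]
Moreover, $|1-\psi|^2K=|1-\psi^N|^2\leq4$. Hence $\E_K|1-\psi|^2$ and $\E_K[|1-\psi|^2r^2]$ are at most $4/N$, and Cauchy--Schwarz gives $\E_K[|1-\psi|r^3]\leq\sqrt{8/N}$. Thus
\begin{equation}\label{eqn:upper}
4\E_K[(1+\re y)r^2]-\tfrac94\E_KP\leq2+2\sqrt{8/N}<2.26.
\end{equation}

If $\xi=1$, then by Lemma~\ref{lem:ad} the left side of \eqref{eqn:upper} equals $\frac74\E_K[1+\re\psi]\geq\frac74(2-2/N)>3$. This is a contradiction.

If $\xi\in\{u,x\}$, then $\E_K[yr^2]=0$ by \eqref{eqn:base}, Lemma~\ref{lem:ad}, and \eqref{eqn:extra}. Expand the square in $P$. The three diagonal terms each have $\E_K$-mean at most $1$, by Lemma~\ref{lem:rigid}(1). The cross terms have $\E_K$-mean $0$, by \eqref{eqn:CG}, \eqref{eqn:base}, Lemma~\ref{lem:one}, and \eqref{eqn:extra}. So $\E_KP\leq\frac23+2/\sqrt N$, and the left side of \eqref{eqn:upper} is at least $\frac52-\frac92N^{-1/2}>2.29$. This is again a contradiction.
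\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:reduction}, we may take the triple to be primitive. Suppose that its $L$-function has a zero in $\cD$. Then at least two members have rank at least $2$. Let $f_j$ be the trace function of $\pi_j$.

\subsection{Two members attached to the same $\tau$}
Their tensor product is a sum of twists of the $A^m(\tau)$ with $0\leq m\leq4$, where $A^0(\tau)$ is trivial. Odd $m$ occur only if one of the two has rank $2$. If the third member has rank at least $2$ and is not attached to $\tau$, then Proposition~\ref{prop:two} gives a contradiction.

Otherwise, since the triple is not degenerate, its ranks are $(1,2,2)$, $(1,3,3)$, $(2,2,3)$, or $(3,3,3)$. Its $L$-function is then a product of twists of $\zeta_F(s)$, $L(s,A^2(\tau))$, $L(s,A^4(\tau))$, and $L(s,A^2(\tau)\times A^4(\tau))$. None of these vanishes in $\cD$, by \eqref{eqn:base} and Lemma~\ref{lem:one}.

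From now on, no two members are attached to the same $\tau$.

\subsection{The case $n_1=1$}\label{subsec:n1}
Absorb $\pi_1$ into $\pi_2$. By Proposition~\ref{prop:two}, both $\pi_2$ and $\pi_3$ are general. If $\pi_3=\tilde\pi_2\otimes\chi$, then the $L$-function is $L(s,\chi)L(s,\Ad(\pi_2)\otimes\chi)$, and Lemma~\ref{lem:ad} applies. Otherwise, $\bar{f_3}=-f_2$ a.e.\ by Lemma~\ref{lem:rigid}(2). This contradicts Proposition~\ref{prop:cubic} with $\xi=1$.

\subsection{The case $n_1=2$}
Write $f_1=x$. Both $\pi_1\boxtimes\pi_2$ and $\pi_1\boxtimes\pi_3$ are cuspidal of rank at least $4$. So the triple product is a Rankin--Selberg $L$-function in two ways, and Lemma~\ref{lem:rigid}(2) gives
\[
xf_2=-\bar{f_3},\qquad xf_3=-\bar{f_2}\qquad\text{a.e.}
\]
In particular, $|f_2|^2=-xf_2f_3=|f_3|^2$ a.e. By Lemma~\ref{lem:indep}, both $\pi_2$ and $\pi_3$ are general. This contradicts Proposition~\ref{prop:cubic} with $a=f_2$, $b=\bar{f_3}$, and $\xi=x$.

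\subsection{The case $n_1=3$}
Suppose first that $\pi_2\sim\tilde\pi_1$ after reordering. Then $\pi_1$ is general, and we use \eqref{eqn:t2}. It has no zero in $\cD$, by Lemma~\ref{lem:rigid}(3) if $\pi_3$ is general and by Lemma~\ref{lem:ad} if not.

So assume that $\pi_i\not\sim\tilde\pi_j$ for all $i\neq j$. Section~\ref{subsec:n1} then gives $\E[f_if_j\chi]=0$ for $i\neq j$. List the essentially self-dual members first, and move their twists to $\pi_3$. By \eqref{eqn:cont}, we have $\pi_1=A^2(\tau)$, and we write $f_1=u_1$. The numerator of \eqref{eqn:t3} has a zero in $\cD$, and both of its factors are cuspidal.

This numerator has no pole in $\cD$. If it had one, it would be a translate, by at most $\eps\delta$, of $L(s,(\tau\boxtimes\pi_2)\times(\tilde\tau\boxtimes\tilde\pi_2))$. The latter would then have a zero in $\cD$, because the annulus in Lemma~\ref{lem:mean} is empty. But its trace function has mean $\E[(1+u_1)|f_2|^2]=1$, by Proposition~\ref{prop:two} or Lemma~\ref{lem:ad}. It follows that $\E[(1+u_1)f_2f_3]\leq-1$, so
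\begin{equation}\label{eqn:triplemean}
\E[u_1f_2f_3]\leq-1.
\end{equation}
Note also that if $\pi_j$ is general and $u$ belongs to another member, then
\begin{equation}\label{eqn:norm}
\E|uf_j|^2=\E[(1+u+w)(1+\alpha)]\leq1.
\end{equation}

\subsubsection{Two general members}
By \eqref{eqn:triplemean} and \eqref{eqn:norm}, we have $\E|u_1f_2+\bar{f_3}|^2=\E|u_1f_3+\bar{f_2}|^2=0$. This contradicts Proposition~\ref{prop:cubic} with $\xi=u_1$.

\subsubsection{One general member}
Write $f_2=u_2$. In the same way, $u_1f_3=-u_2$ and $u_2f_3=-u_1$ a.e. So $u_1^2=u_2^2$ a.e., which contradicts Lemma~\ref{lem:indep}.

\subsubsection{No general member}
Write $f_2=u_2$ and $f_3=\chi u_3$. For $\{i,j,k\}=\{1,2,3\}$, expanding the square and using \eqref{eqn:triplemean} gives
\[
\E[(1+u_i)|u_j+\chi u_k|^2]\leq1+1-2=0.
\]
The integrand is nonnegative. So, a.e., $u_i\neq-1$ implies that $u_j=-\chi u_k$.

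Consider a point where these implications hold and $u_1\notin\{0,\pm1\}$. Then $u_2=-\chi u_3$. If $u_2=u_3=-1$, this gives $\chi=-1$. Otherwise one of the other implications applies, so $|u_1|=|u_2|=|u_3|\neq1$, and then all of them apply. They give $u_1=-\chi u_3=u_2$ and $u_1=-\chi u_2$, so again $\chi=-1$. Hence $(1+\chi)(u_1^3-u_1)=0$ a.e. By Lemma~\ref{lem:one}, this function has mean $1+\E\chi\geq1$, which contradicts Lemma~\ref{lem:ae}.

Every case is impossible once $\eps$ is a small enough absolute, computable constant. The radius of $\cD$ is then $\gg1/\log Q$, and Theorem~\ref{thm:main} follows. \qed

\begin{remark}\label{rem:limit}
Here is the obstacle for degenerate triples. Let $x$ take the values $(-1\pm\sqrt5)/2$ with probabilities $(5\pm\sqrt5)/10$. Then $u=-x$, $x_3=-1$, and $w=0$. The product of any two of $1,x,u,x_3,w$ has an integer mean, and this mean is at most the order of the pole of the corresponding Rankin--Selberg $L$-function. So the constraints that Lemma~\ref{lem:mean} draws from these $L$-functions are consistent with an exceptional zero of $L(s,A^3(\tau))$.
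\end{remark}

\end{document}
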